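\documentclass[reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}

\theoremstyle{definition}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{defin}[thrm]{Definition}
\newtheorem{exmp}[thrm]{Example}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\title{A short proof of the dimension bound for the matrix potential game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Howat, Mitchell and Samuel proved that, for suitable parameters, winning sets of the matrix potential game are non-empty and obey an explicit lower bound on their Hausdorff dimension. We give a short, self-contained proof of their theorem, with a weaker hypothesis and a better constant. An averaging argument shows that Player\;I can avoid everything that Player\;II deletes. If a winning set had small dimension, then Player\;II could afford to delete it as well, which is a contradiction. No Cantor subset is constructed, and the only fact needed about Hausdorff dimension is its definition.
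\end{abstract}

\maketitle

\section{Introduction}

Since the work of Schmidt~\cite{Schmidt}, games have been used to identify classes of sets that remain large after being intersected with one another. The \emph{potential game} of Fishman, Simmons and Urba\'nski~\cite{FSU} was given a quantitative form by Broderick, Fishman and Simmons~\cite{BFS}, in which winning sets may have less than full dimension. This form has been used to find finite patterns in thick compact sets~\cite{FY,Yavicoli}. To reach self-affine sets, Howat, Mitchell and Samuel~\cite{HMS} introduced the \emph{matrix potential game}, where balls are replaced by their images under powers of a diagonal matrix. Howat~\cite{Howat} has since applied their results to an affine notion of thickness.

These applications rest on a lower bound for the Hausdorff dimension of a winning set. For the matrix game, this bound is the main theorem of~\cite{HMS} (Theorem~A there, stated in full as Theorem~5.2). Its proof, the only one of which we are aware, follows the scheme of~\cite[Section~5]{BFS}. The turns are grouped into long blocks, and Player\;I's plays are organised using two lattices of boxes and projections between their levels. A counting argument, which occupies most of an appendix, shows that many boxes survive each block. This yields a Cantor subset, to which a dimension estimate for tree-like sets from~\cite{KW} is applied.

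In this paper we replace all of these steps by the analysis of a single play of the game. In the statement below, $\alpha$ and $c$ measure how much Player\;II may delete, and $\rho_1\geq\rho_2>0$ bound the size of the first play; see Definition~\ref{def:game}.

\begin{introthm}\label{thm:A}
Let $A$ be a diagonal $(n\times n)$-matrix whose diagonal entries lie in $(0,1)$, the largest being $\beta_{\max}$, and let $\alpha,c\in(0,1)$ satisfy $6^{n+1}\alpha^c\leq 1-(\det A)^{1-c}$. Every $(\alpha,A,c,\rho_2,\rho_1)$-winning set meets every translate of $A(B[0,\rho_2])$ in a non-empty set of Hausdorff dimension at least
\[
n-6^{n+1}\frac{\alpha}{\lvert\log\beta_{\max}\rvert}.
\]
\end{introthm}

This is proved as Theorem~\ref{thm:main}. It contains~\cite[Theorem~5.2]{HMS}, which we recover, with its original constants, as Corollary~\ref{cor:HMS}. The auxiliary parameter $\delta$ of that theorem disappears, as does the requirement that the entries of $A$ be less than $1/5$.

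The proof combines two known ideas. The first is to move greedily so as to keep a weighted sum of obstacles small, as in Erd\H{o}s and Selfridge~\cite{ES}; a potential of this kind also underlies~\cite[Appendix~C]{FSU}, \cite{BFS} and~\cite{HMS}. The version closest to ours is due to Rosenfeld and Shen~\cite[Theorem~1]{RS}, who, building on Miller~\cite{Miller}, treat a game on a regular tree. Proposition~\ref{prop:avoid} is a Euclidean counterpart of their result and has the same inductive structure. The second idea is to pass from non-emptiness to dimension by letting Player\;II delete an efficient cover in one turn. Badziahin, Harrap, Nesharim and Simmons~\cite{BHNS} used this to show that a potential winning set and a Schmidt winning set intersect in a set of full dimension.

Our contribution is to make these ideas yield the quantitative bound. The proof in~\cite{HMS} chooses among separated boxes, so it loses a fixed proportion of the volume with each choice and can afford only one choice per block. We instead average over a tiling, which loses no volume. The resulting criterion for non-emptiness still holds when $c$ is raised to $1-O(\alpha)$, and at that exponent the deletion of a cover gives Theorem~\ref{thm:A}.

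\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:game} recalls the game and gives the strategy for Player\;I. The proof of the main theorem is completed in Section~\ref{sec:dim}. Section~\ref{sec:app} records what the new constants give for patterns and intersections.

\section{Preliminaries}\label{sec:prelim}

We use the maximum metric on $\R^n$, so the closed ball $B[x,r]$ is a cube of side $2r$. Throughout, $A=\operatorname{diag}(\beta_{11},\dots,\beta_{nn})$ with each $\beta_{jj}\in(0,1)$, and we write
\[
A^q=\operatorname{diag}(\beta_{11}^q,\dots,\beta_{nn}^q),\qquad b=\det A=\prod_{j=1}^n\beta_{jj},\qquad \beta_{\max}=\max_j\beta_{jj}.
\]
A \emph{rectangle} is a product of $n$ compact intervals of positive length. For a rectangle $R$, we let $|R|$ be its volume and $\mean{f}{R}=|R|^{-1}\int_R f$ the mean of an integrable function $f$ over it. We let $R^*$ be the rectangle with the same centre as $R$ and sides three times as long. Thus $|R^*|=3^n|R|$, and $R^*$ contains every rectangle that meets $R$ and whose sides are no longer than the corresponding sides of $R$.

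By the definition of Hausdorff dimension, if $\dim_H(E)<d$ and $\varepsilon>0$, then $E$ can be covered by countably many cubes whose sides $\ell_i\in(0,\varepsilon)$ satisfy $\sum_i\ell_i^d<\varepsilon$.

\section{The matrix potential game}\label{sec:game}

\subsection{The rules of the game}
The following is~\cite[Definition~3.1]{HMS} for $c>0$, the case that occurs in the main theorem.

\begin{defin}\label{def:game}
Let $\alpha>0$, $c\in(0,1)$ and $\rho_1\geq\rho_2>0$. The \emph{$(\alpha,A,c,\rho_2,\rho_1)$-potential game} begins with Player\;I fixing $r\in[\rho_2,\rho_1]$. For real $q\geq1$, a translate $R$ of $A^q(B[0,r])$ is called a \emph{box of level} $q=q(R)$. Turn $m=1,2,\dots$ has two parts.
\begin{itemize}
\item Player\;I plays a box $U_m$ of level $m$, with $U_m\subseteq U_{m-1}$ if $m\geq2$.
\item Player\;II \emph{deletes} an at most countable, possibly empty, family $\mathcal{A}_m$ of boxes with
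\begin{equation}\label{eq:rule}
\sum_{R\in\mathcal{A}_m}\big(b^{q(R)}\big)^c\leq(\alpha b^m)^c.
\end{equation}
\end{itemize}
The \emph{outcome} $x_\infty$ is the unique point of $\bigcap_m U_m$. A set $S\subseteq\R^n$ is \emph{$(\alpha,A,c,\rho_2,\rho_1)$-winning} if Player\;II has a strategy under which the outcome always lies in $S$ or in a deleted box.
\end{defin}

Dilating $\R^n$ changes $r$, $\rho_1$ and $\rho_2$ by a common factor, and affects neither the other rules nor Hausdorff dimension. In the proofs we may therefore take $r=1/2$. A box $R$ of level $q$ then has sides $\beta_{11}^q,\dots,\beta_{nn}^q$ and volume $|R|=b^q$, so the left-hand side of~\eqref{eq:rule} is $\sum_{R\in\mathcal{A}_m}|R|^c$.

\subsection{A strategy for Player\;I}

\begin{prop}\label{prop:avoid}
Suppose that $6^n\alpha^c\leq 1-b^{1-c}$. From any first play $U_1$ in the $(\alpha,A,c,\rho_2,\rho_1)$-potential game, Player\;I can ensure that the outcome lies in no deleted box.
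\end{prop}

\begin{proof}
Take $r=1/2$ and put $\theta=b^{1-c}$. Call a rectangle an \emph{$m$-cell} if, for every $j$, its $j$-th side has length in $[\beta_{jj}^m/2,\beta_{jj}^m]$. Every $m$-cell can be tiled by finitely many $(m+1)$-cells: in each direction $j$, keep bisecting for as long as the length exceeds $\beta_{jj}^{m+1}$. We record the deletions of the first $m$ turns in the function
\[
f_m=\sum_{k=1}^m\sum_{R\in\mathcal{A}_k}|R|^{c-1}\mathbf{1}_{R^*},\qquad f_0=0.
\]
By~\eqref{eq:rule}, the non-negative function $f_m-f_{m-1}$ has integral at most $3^n(\alpha b^m)^c$.

Player\;I maintains an $m$-cell $Q_m\subseteq U_m$, starting with $Q_1=U_1$. After seeing $\mathcal{A}_m$, they tile $Q_m$ by $(m+1)$-cells and let $Q_{m+1}$ be a tile on which the mean of $f_m$ is least. They then play a box $U_{m+1}$ of level $m+1$ with $Q_{m+1}\subseteq U_{m+1}\subseteq U_m$, obtained by lengthening each side of $Q_{m+1}$ within the corresponding side of $U_m$. We claim that
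\begin{equation}\label{eq:invariant}
\mean{f_m}{Q_{m+1}}<\theta^{-m}\qquad\text{for all } m\geq0.
\end{equation}
This is clear for $m=0$. For $m\geq1$, the choice of $Q_{m+1}$, the bound $|Q_m|\geq2^{-n}b^m$ and induction give
\[
\mean{f_m}{Q_{m+1}}\leq\mean{f_m}{Q_m}\leq\mean{f_{m-1}}{Q_m}+\frac{3^n(\alpha b^m)^c}{2^{-n}b^m}<(\theta+6^n\alpha^c)\,\theta^{-m}\leq\theta^{-m}.
\]

Now suppose that $x_\infty$ lies in a box $R\in\mathcal{A}_k$ of level $q$, and let $m=\lfloor q\rfloor$. The hypothesis forces $\alpha<1$, so~\eqref{eq:rule} gives $q>k$, and hence $m\geq k$. The box $U_{m+1}$ meets $R$ at $x_\infty$ and has shorter sides than $R$, so $Q_{m+1}\subseteq U_{m+1}\subseteq R^*$. Therefore $f_m\geq|R|^{c-1}=\theta^{-q}\geq\theta^{-m}$ on all of $Q_{m+1}$, contradicting~\eqref{eq:invariant}.
\end{proof}

\section{Hausdorff dimension of winning sets}\label{sec:dim}

As in~\cite{HMS}, we write $S\in\mathcal{S}(\alpha,A,c,\rho_2)$ when there is a $\rho_1\geq\rho_2$ for which $S$ is $(\alpha,A,c,\rho_2,\rho_1)$-winning.

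\begin{thrm}\label{thm:main}
Let $\alpha,c\in(0,1)$ and $\rho_2>0$, put $K=6^{n+1}$, and suppose that
\begin{equation}\label{eq:hyp}
K\alpha^c\leq1-b^{1-c}.
\end{equation}
If $S\in\mathcal{S}(\alpha,A,c,\rho_2)$, $y\in\R^n$ and $U_1=A(B[0,\rho_2])+y$, then
\[
S\cap U_1\neq\emptyset\qquad\text{and}\qquad\dim_H(S\cap U_1)\geq n-K\frac{\alpha}{\lvert\log\beta_{\max}\rvert}.
\]
\end{thrm}

Before proving this, we check that it contains the theorem of Howat, Mitchell and Samuel.

\begin{cor}[{\cite[Theorem~5.2]{HMS}}]\label{cor:HMS}
Let $\beta_{11},\dots,\beta_{nn}\in(0,1/5)$, $\alpha,c\in(0,1)$ and $\rho_2>0$. Suppose that some $\delta\in(0,1)$ satisfies
\[
\alpha^c\leq\delta^2(1-b^{1-c})\qquad\text{and}\qquad
\Delta:=3^{-n}\prod_{j=1}^n\Big(1-5\beta_{jj}^{\lfloor\delta\alpha^{-1}\rfloor}\Big)-8^n(1+2^{2n+1})\delta>0,
\]
and put $K_1=2\delta^{-1}\lvert\log\Delta\rvert$. If $S\in\mathcal{S}(\alpha,A,c,\rho_2)$, $y\in\R^n$ and $U_1=A(B[0,\rho_2])+y$, then
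\[
S\cap U_1\neq\emptyset\qquad\text{and}\qquad\dim_H(S\cap U_1)\geq\max\left\{n-K_1\frac{\alpha}{\lvert\log\beta_{\max}\rvert},\,0\right\}.
\]
\end{cor}

\begin{proof}
As $\alpha<\alpha^c<\delta$, we have $\lfloor\delta\alpha^{-1}\rfloor\geq1$, so each factor of the product in $\Delta$ lies in $(0,1)$. Hence $0<\Delta<3^{-n}-9\cdot8^n\delta$. It follows that $\lvert\log\Delta\rvert>1$ and $\delta^{-1}>9\cdot24^n>K$. Thus $K\delta^2<1$, which gives~\eqref{eq:hyp}, and $K_1>K$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescale so that $\rho_2=1/2$. Player\;I opens with $U_1$, and $\mathcal{A}_1,\mathcal{A}_2,\dots$ denote the replies to Player\;I's plays prescribed by a winning strategy for $S$. By Proposition~\ref{prop:avoid}, Player\;I can reach an outcome in no deleted box, so $S\cap U_1\neq\emptyset$. Set
\[
d=n-\frac{K\alpha}{\lvert\log\beta_{\max}\rvert}\quad\text{and}\quad s=1-\frac{K\alpha}{\lvert\log b\rvert},\qquad\text{so that}\qquad\beta_{\max}^{\,n-d}=e^{-K\alpha}=b^{1-s},
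\]
and suppose, for a contradiction, that $\dim_H(S\cap U_1)<d$.

\smallskip
\emph{Step 1: raising the exponent from $c$ to $s$.}
Let $u=\alpha^{1-c}\in(0,1)$. By~\eqref{eq:hyp}, we have $K\alpha^c\leq1-b^{1-c}\leq(1-c)\lvert\log b\rvert$, and so $1-s\leq(1-c)u$. Hence $c<s<1$ and $\alpha^{s-1}\leq u^{-u}\leq e^{1/e}<2$. Consequently, for every $m$,
\begin{equation}\label{eq:replies}
\sum_{R\in\mathcal{A}_m}|R|^s\leq\Big(\sum_{R\in\mathcal{A}_m}|R|^c\Big)^{s/c}\leq(\alpha b^m)^s\leq2\alpha b^{ms}.
\end{equation}

\emph{Step 2: covering $S\cap U_1$ by boxes.}
A cube of side $\ell=\beta_{\max}^q$, with $q\geq1$ real, is covered by $\prod_j\lceil\ell\beta_{jj}^{-q}\rceil$ boxes of level $q$. Since each $\ell\beta_{jj}^{-q}$ is at least $1$, this number is at most $2^n\ell^nb^{-q}$. The sum of $|R|^s$ over these boxes is thus at most $2^n\ell^nb^{-q(1-s)}=2^n\ell^d$. As $\dim_H(S\cap U_1)<d$, we can therefore cover $S\cap U_1$ by a countable family $\mathcal{C}$ of boxes with
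\begin{equation}\label{eq:cover}
\sum_{R\in\mathcal{C}}|R|^s\leq\alpha b^s.
\end{equation}

\emph{Step 3: deleting the cover.}
Let Player\;II delete $\mathcal{A}_1\cup\mathcal{C}$ on the first turn, and $\mathcal{A}_m$ on each turn $m\geq2$. By~\eqref{eq:replies} and~\eqref{eq:cover}, this is legal in the $(\alpha',A,s,\rho_2,\rho_2)$-potential game, where $(\alpha')^s=3\alpha$. Since $K\alpha<K\alpha^c<1$,
\[
6^n(\alpha')^s=\tfrac12K\alpha\leq1-e^{-K\alpha}=1-b^{1-s}.
\]
So Proposition~\ref{prop:avoid} applies to this game, and Player\;I can reach an outcome $x_\infty\in U_1$ lying in no box of $\mathcal{C}$ and in no box of any $\mathcal{A}_m$. Player\;I's plays are also legal in the original game, where the $\mathcal{A}_m$ are the winning replies to them. Hence $x_\infty\in S\cap U_1$, which is impossible because $\mathcal{C}$ covers $S\cap U_1$.
\end{proof}

\section{Applications to patterns and intersections}\label{sec:app}

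The deductions in this section are those of~\cite[Lemma~3.3 and Section~6]{HMS}, with Theorem~\ref{thm:main} as the input.

\begin{cor}\label{cor:intersections}
Let $S_i\in\mathcal{S}(\alpha_i,A,c,\rho_2)$ for each $i$ in a non-empty, at most countable set. If $\alpha=(\sum_i\alpha_i^c)^{1/c}$ satisfies~\eqref{eq:hyp}, then the conclusions of Theorem~\ref{thm:main} hold for $S=\bigcap_iS_i$.
\end{cor}

\begin{proof}
On each turn, Player\;II deletes every box prescribed by any of the strategies for the sets $S_i$. Summing~\eqref{eq:rule} over $i$ shows that $S$ is $(\alpha,A,c,\rho_2,\rho_2)$-winning.
\end{proof}

\begin{cor}\label{cor:patterns}
Let $S\in\mathcal{S}(\alpha,A,c,\rho_2)$ and let $M\in\N$ satisfy $6^{n+1}M\alpha^c\leq1-b^{1-c}$. Let $C\subseteq\R^n$ be non-empty with at most $M$ elements, and let $\lambda>0$ satisfy $\lambda\operatorname{diam}(C)\leq\rho_2(1-\beta_{\max})$. Then $S\cap B[y,\rho_2]$ contains a translate of $\lambda C$, for every $y\in\R^n$.
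\end{cor}

\begin{proof}
We may assume that $0\in C$. The game is translation invariant, so Corollary~\ref{cor:intersections} applies to the sets $S-\lambda z$ with $z\in C$. It gives $x\in A(B[0,\rho_2])+y\subseteq B[y,\beta_{\max}\rho_2]$ with $x+\lambda C\subseteq S$. The bound on $\lambda$ ensures that $x+\lambda C\subseteq B[y,\rho_2]$.
\end{proof}

\begin{exmp}
Let $A=\operatorname{diag}(1/12,1/15)$ and $r=1$. For every $m\in\N$, tile $[-1,1]^2$ by boxes of level $m$, and from each tile remove the interior of a box of level $m+5$ contained in it. Let $F$ be the set that remains. In~\cite[Section~6.1]{HMS}, such a set is shown to contain a homothetic copy of every set of at most $4$ points.

A play $U_m$ meets at most nine tiles of level $m$, and Player\;II can delete the boxes removed from these. Thus $F\cup(\R^2\setminus[-1,1]^2)$ is $(\alpha,A,c,1,1)$-winning with $c=4/5$ and $\alpha^c=9\cdot180^{-4}$. For $M=270\,000$ we have $6^3M\alpha^c=1/2<1-180^{-1/5}$. By Corollary~\ref{cor:patterns} with $y=0$, the set $F$ contains a homothetic copy of every set of at most $270\,000$ points.
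\end{exmp}

\begin{thebibliography}{99}

\bibitem{BHNS}
D.~Badziahin, S.~Harrap, E.~Nesharim and D.~Simmons.
Schmidt games and Cantor winning sets.
arXiv:1804.06499.

\bibitem{BFS}
R.~Broderick, L.~Fishman and D.~Simmons.
Quantitative results using variants of Schmidt's game: dimension bounds, arithmetic progressions, and more.
\emph{Acta Arith.}, 188(3):289--316, 2019.

\bibitem{ES}
P.~Erd\H{o}s and J.~L.~Selfridge.
On a combinatorial game.
\emph{J. Combin. Theory Ser. A}, 14:298--301, 1973.

\bibitem{FY}
K.~Falconer and A.~Yavicoli.
Intersections of thick compact sets in $\R^d$.
\emph{Math. Z.}, 301(3):2291--2315, 2022.

\bibitem{FSU}
L.~Fishman, D.~Simmons and M.~Urba\'nski.
Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces.
\emph{Mem. Amer. Math. Soc.}, 254, 2018.

\bibitem{Howat}
R.~A.~Howat.
Affine thickness: patterns and a gap lemma.
arXiv:2601.16879, 2026.

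\bibitem{HMS}
R.~A.~Howat, A.~Mitchell and T.~Samuel.
The matrix potential game and structures of self-affine sets.
arXiv:2508.11577, 2025.

\bibitem{KW}
D.~Kleinbock and B.~Weiss.
Modified Schmidt games and Diophantine approximation with weights.
\emph{Adv. Math.}, 223(4):1276--1298, 2010.

\bibitem{Miller}
J.~S.~Miller.
Two notes on subshifts.
\emph{Proc. Amer. Math. Soc.}, 140(5):1617--1622, 2012.

\bibitem{RS}
M.~Rosenfeld and A.~Shen.
Local obstructions in sequences revisited.
arXiv:2503.20529, 2025.

\bibitem{Schmidt}
W.~M.~Schmidt.
On badly approximable numbers and certain games.
\emph{Trans. Amer. Math. Soc.}, 123:178--199, 1966.

\bibitem{Yavicoli}
A.~Yavicoli.
Patterns in thick compact sets.
\emph{Israel J. Math.}, 244(1):95--126, 2021.

\end{thebibliography}

\end{document}
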